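\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Lopt}{L^{\rm opt}}

\begin{document}

\centerline{\large\bf On the best possible performance of extremum seeking:}
\centerline{\large\bf a sharp tracking bound under noise}
\centerline{\large\bf and optimality of sinusoidal perturbations}
\bigskip

{\centering\small Keywords: extremum seeking; dual control; fundamental limits; measurement noise; Lie bracket approximation.\par}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the smallest average loss with which any causal controller can follow a slowly drifting minimizer from noisy values of the cost. Suppose that the minimizer is a Wiener process with covariance $\varepsilon^2Q$ per unit time, that the minimal value drifts as well, and that the cost has Hessian $H$ at the minimum. As $\varepsilon\to0$, the optimal loss is asymptotic to
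$\frac34(2\sigma^2\varepsilon^2)^{1/3}\tr\big[(H^{1/2}QH^{1/2})^{1/3}\big]$,
where $\sigma^2$ is the least noise-to-gain ratio of the sensor over all frequencies. This holds for quadratic costs and a class of nonconvex ones, and in the minimax sense for all smooth costs of quadratic type. The bound is attained by sinusoidal extremum seeking, which can learn its own tuning. Conversely, every asymptotically optimal controller must oscillate at the least noisy frequencies and spend one third of its loss on this oscillation. For quadratic costs, knowledge of the minimal value reduces the loss by a factor less than $1.89$, and this advantage vanishes for well-conditioned problems of high dimension. These results give an asymptotic solution of the dual control problem of hill climbing, studied since the 1960s.
\end{abstract}

\section{Introduction}
An extremum seeking controller keeps a plant near the minimum of a cost whose values can be measured but whose form is unknown. The available designs include the classical perturbation scheme \cite{KW}, controls based on Lie brackets \cite{DSEJ}, and controls with bounded update rates \cite{SK}. Grushkovskaya, Zuyev and Ebenbauer \cite{GZE} placed the Lie bracket designs in one family of generating vector fields. They also proved asymptotic stability with vanishing perturbations when the minimal value is known. Later work obtained exact exponential convergence without that knowledge \cite{YDK}, as well as exponential rates at flat minima \cite{GE}. Perturbation shapes have been compared within a given scheme \cite{TNM}, and convergence under noise has been established \cite{SS}. These results do not say which controller is best, or whether one should use periodic perturbations at all.

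The question is well posed once the measurement is noisy and the minimizer moves. The controller must then leave its best guess in order to learn, and it pays for doing so. This is a dual control problem in the sense of Feldbaum \cite{Feld}. Roberts \cite{Rob} studied it for a parabolic cost with random disturbances, lags and noise, and was led by approximate arguments to a perturbation-type regulator. Jacobs and Shering \cite{JS} optimized the parameters of a sinusoidal scheme, and Jacobs and Langdon \cite{JL} computed an optimal controller numerically in a simple case; see the survey \cite{Ster}. In stochastic optimization, optimal rates for related problems are known up to constant factors \cite{Sha,BGZ,KZ}. Such rates cannot distinguish sinusoidal extremum seeking from a method that is ten times better. To our knowledge, the optimal loss over all causal controllers has not been determined.

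Our first contribution is the leading term of this loss, with its exact constant, in any dimension and for a sensor with lags and colored noise. The lower bound applies to nonlinear and randomized controllers that know the entire model. It is met by a sinusoidal scheme, and this scheme can identify the parameters it needs. Thus the tuning calculations begun in \cite{Rob,JS} describe the true optimum. The second contribution is a converse: the power spectrum of the perturbation is forced by optimality. The third concerns the assumption of \cite{GZE} that the minimal value is known. We show that it brings a bounded advantage, which disappears as the number of inputs grows.

The lower bounds start from a Bayesian Cram\'er--Rao inequality in the spirit of Bobrovsky and Zakai \cite{BZ}; such inequalities were used for learning problems in \cite{KZ}. We derive it by Bismut's method of adapted shifts \cite{Bis}. Applied directly, it loses a constant factor, because it counts the tracking error as useful excitation. We remove this loss by separating the frequencies of the error and, when the minimal value is known, by shifting the minimizer almost tangentially to a level set of the cost.

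Section~\ref{Prel} formulates the problem, and Section~\ref{Main} states the results. Section~\ref{Ex} applies them to the classical models and to the vector fields of \cite{GZE}. The theorems are proved in Appendix~\ref{proofs}.

\section{Preliminaries}\label{Prel}
\subsection{Notations}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, $e_i$ for the unit vectors, and $\ii$ for the imaginary unit. The set $\overline\R=\R\cup\{\infty\}$ is the one-point compactification of $\R$. A \emph{filter} is a real, proper, rational transfer function $G(s)$ with all poles in the open left half-plane. Its response to a signal $u$ from the zero state is denoted by $Gu$, and its free responses are called \emph{transients}. For a random process $f$, we put $\langle f\rangle_T=T^{-1}\int_0^T\E f(t)\,dt$.

\subsection{Lie bracket approximations}
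For $n=1$, the family of \cite{GZE} with trigonometric inputs consists of the systems
\begin{equation}\label{family}
\dot x=\sqrt\omega\,\big(F_1(J(x))\cos\omega t+F_2(J(x))\sin\omega t\big).
\end{equation}
For large $\omega$, their solutions approximate those of
$\dot{\bar x}=\frac12(F_1F_2'-F_2F_1')(J(\bar x))\,\nabla J(\bar x)$.
All pairs $F_1,F_2$ with the same Wronskian have the same limit, so the Lie bracket system cannot rank them.

\subsection{Extremum seeking problem}\label{problem}
The excess cost of the input $x(t)\in\R^n$ is $J(\tilde x(t))$, where $\tilde x=x-x^*$ and $x^*(t)$ is the current minimizer. We use the assumptions of \cite{GZE} for a nondegenerate minimum, imposed on all of $\R^n$. Convexity is not required.

\smallskip\noindent
A1 \textit{$J\in C^2(\R^n;\R)$, $J(0)=0$, $H=\nabla^2J(0)$ is positive definite, and there are $\gamma_1,\gamma_2,\gamma_3,\gamma_4>0$ such that, for all $\xi\in\R^n$,}
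\[
\gamma_1|\xi|^2\le J(\xi)\le\gamma_2|\xi|^2,\qquad |\nabla J(\xi)|^2\ge\gamma_3J(\xi),\qquad \|\nabla^2J(\xi)\|\le\gamma_4 .
\]
The minimizer and the measurement $Y$ obey
\begin{equation}\label{model}
dx^*=\varepsilon Q^{1/2}dB,\qquad dY=z\,dt+dW,\qquad z=G\,J(\tilde x).
\end{equation}
Here $Q$ is positive definite, $\varepsilon>0$, and $G\not\equiv0$ is a filter. The standard Wiener processes $B,W$ and the initial value $x^*(0)\sim N(0,\Sigma_0)$, $\Sigma_0>0$, are independent.

Equation \eqref{model} describes a sensor after its noise has been whitened. Thus $|G(\ii\omega)|^{-2}$ is the noise density at frequency $\omega$ divided by the squared gain of the sensor. We define
\[
\sigma=\Big(\sup_{\omega}|G(\ii\omega)|\Big)^{-1}.
\]
A random walk of the minimal value is part of the noise and has infinite density at $\omega=0$ (see Section~\ref{Ex}). This situation is expressed by

\smallskip\noindent
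A2 \textit{$G(0)=0$.}

\smallskip\noindent
A known minimal value measured in white noise corresponds to $G\equiv1/\sigma$. To avoid regularity conditions on the feedback, we use the standard weak formulation of the closed loop.

\begin{definition}\label{contr}
Let $x^*(0)$, $B$, $Y$ and an auxiliary random element $U$ be independent under a measure $\mathbb P_0$, with $Y$ a standard Wiener process. A \emph{controller} is a process $x$ with locally bounded paths, progressively measurable for the filtration of $(Y,U)$, such that
\[
\Lambda(t)=\exp\Big(\int_0^tz\,dY-\frac12\int_0^tz^2dt'\Big)
\]
has $\mathbb P_0$-mean one for every $t$. The closed loop on $[0,t]$ is the measure $\mathbb P=\Lambda(t)\mathbb P_0$.
\end{definition}

By Girsanov's theorem, \eqref{model} holds under $\mathbb P$. The symbol $\E$ refers to this measure. A controller may depend on $J$, $Q$, $G$ and $\varepsilon$. Its \emph{loss} and the \emph{optimal loss} are
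\[
L=\limsup_{T\to\infty}\langle J(\tilde x)\rangle_T,\qquad \Lopt=\inf_{\text{controllers}}L .
\]
Actuator dynamics and rate limits only restrict the set of controllers, so the lower bounds below hold in their presence too.

\section{Main results}\label{Main}
Let $q_1^2,\dots,q_n^2$, with $q_i>0$, be the eigenvalues of $HQ$. We put
\begin{equation}\label{Lstar}
\alpha_i=(\sqrt2\,\sigma q_i)^{1/3},\qquad
L_*=\frac34\sum_{i=1}^n\alpha_i^2=\frac34(2\sigma^2)^{1/3}\tr\big[(H^{1/2}QH^{1/2})^{1/3}\big].
\end{equation}
A linear change of variables gives \emph{normal coordinates}, in which $H=I$ and $Q=\diag(q_i^2)$.

\subsection{Sinusoidal controls}
Choose distinct positive rational frequencies $\omega_1,\dots,\omega_n$ with $\max\omega_i<2\min\omega_i$ and $G(\ii\omega_i)\ne0$. Let $\tau$ be a common period of the functions
\[
\psi_i(t)=\sqrt2\,\sin\big(\omega_it+\arg G(\ii\omega_i)\big).
\]
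Let $\mathcal V\subset L^2(0,\tau)$ be spanned by the transients of $G$ and by the sines and cosines with frequencies $\omega_j\pm\omega_l$, including the constants. None of these frequencies equals an $\omega_i$. Denote by $\psi_i^\perp$ the projection of $\psi_i$ onto $\mathcal V^\perp$, and put
\[
\Gamma=\Big(\frac1\tau\int_0^\tau\psi^\perp(\psi^\perp)^Tdt\Big)^{-1},\qquad m=\Gamma\psi^\perp .
\]
The demodulating signal $m$ is the vector of sinusoids $\psi$, corrected so as to ignore the transients of the sensor. If $G$ is constant, then $m=\psi$.

A \emph{tuning} is a pair $(S,D)$, where $S$ is invertible and $D=\diag(\hat q_i)>0$. Let $\hat\alpha_i=(\sqrt2\sigma\hat q_i)^{1/3}$ and $d_i(t)=\hat\alpha_i\sin\omega_it$. Starting from $\hat x_0=0$, we apply
\begin{equation}\label{ES}
\begin{aligned}
x(t)&=\hat x_k+\varepsilon^{1/3}S\,d(t-k\tau),\qquad k\tau\le t<(k+1)\tau,\\
\hat x_{k+1}&=\hat x_k-\varepsilon SD\int_{k\tau}^{(k+1)\tau}m(t-k\tau)\,dY(t).
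\end{aligned}
\end{equation}
On each period, $x$ is determined by the earlier data. Conditioning on these data and on $x^*$ shows that \eqref{ES} satisfies Definition~\ref{contr}. The tuning is \emph{matched} if $S^THS=I$ and $SD^2S^T=Q$. Matched tunings exist, and for them we may number the $q_i$ so that $\hat q_i=q_i$.

\begin{theorem}\label{thm_up}
Let A1 hold. For every tuning, the loss of \eqref{ES} satisfies
$\varepsilon^{-2/3}L\to\Phi(S,D)<\infty$ as $\varepsilon\to0$.
The function $\Phi$ is continuous, and the convergence is uniform on compact sets of tunings. For a matched tuning,
\begin{equation}\label{Phi}
\Phi=\frac14\sum_{i=1}^n\alpha_i^2\Big(1+\frac{1+\Gamma_{ii}}{\sigma|G(\ii\omega_i)|}\Big).
\end{equation}
For every $\eta>0$, the frequencies and the period can be chosen, depending only on $G$, $n$ and $\eta$, so that \eqref{Phi} is at most $(1+\eta)L_*$.
\end{theorem}

\subsection{Optimality conditions}
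The following number compares the slope of the cost with its value:
\[
\kappa(J)=\sup_{\xi\ne0}\frac{\nabla J(\xi)^TH^{-1}\nabla J(\xi)}{2J(\xi)}\in[1,\infty).
\]
It equals $1$ whenever $\nabla^2J\le H$ everywhere, since then
$0\le J(\xi-H^{-1}\nabla J)\le J-\frac12\nabla J^TH^{-1}\nabla J$.
This covers all quadratic costs and, for instance, the nonconvex cost $\xi^2+3\sin^2\xi$.

Consider a controller with $L<\infty$, and let $g=\nabla J(\tilde x)$ in normal coordinates. For a quadratic cost, $g$ is just $x-x^*$. Define measures on $\overline\R$ by
\[
\mu_{i,T}(d\omega)=\frac1{2\pi T}\,\E\Big|\int_0^Tg_i(t)e^{-\ii\omega t}dt\Big|^2d\omega .
\]
The mass of $\mu_{i,T}$ is $\langle g_i^2\rangle_T$, so these measures have weak limit points as $T\to\infty$. We call any joint limit point $(\mu_1,\dots,\mu_n)$ a \emph{spectrum} of the controller. The next statement is the main result of the paper.

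\begin{theorem}\label{thm_main}
Let A1 and A2 hold.

\noindent I. The optimal loss satisfies
\[
\frac{L_*}{\kappa(J)}\le\liminf_{\varepsilon\to0}\varepsilon^{-2/3}\Lopt\le\limsup_{\varepsilon\to0}\varepsilon^{-2/3}\Lopt\le L_* .
\]
In particular, if $\kappa(J)=1$, then $\Lopt=(1+o(1))L_*\varepsilon^{2/3}$.

\noindent II. Let $\kappa(J)=1$, and consider any controllers with $\varepsilon^{-2/3}L\to L_*$ and any spectra of them. Then every weak limit point of $\varepsilon^{-2/3}\mu_i$ as $\varepsilon\to0$ consists of an atom of mass $\alpha_i^2$ at $\omega=0$ and a mass $\alpha_i^2/2$ carried by the set
\[
\Omega^*=\{\omega\in\overline\R:\ \sigma|G(\ii\omega)|=1\}.
\]
\end{theorem}

Part II says that perturbations are necessary. If $\Omega^*=\{\pm\omega^*\}$, then every asymptotically optimal controller produces, in the $i$-th normal coordinate, an oscillation with the frequency and power of $\varepsilon^{1/3}\alpha_i\sin\omega^*t$. This accounts for one third of the loss. The other two thirds come from a slow tracking error, whose root mean square equals the amplitude of that sinusoid.

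\begin{remark}
The controller \eqref{ES} uses only the Hessian of $J$ at the minimum. Its asymptotic loss is the same for all costs that satisfy A1 with this Hessian, and no controller can guarantee less than $L_*\varepsilon^{2/3}$ to leading order for the quadratic one. Hence $L_*$ is the sharp guarantee for the whole class. For an individual, fully known cost with $\kappa(J)>1$, we locate the optimum only within the factor $\kappa(J)$.
\end{remark}

\subsection{Known minimal value}
Without A2, the tracking error can be sensed even if the input does not oscillate. The controls with vanishing amplitudes in \cite{GZE} rely on this. The next theorem limits the resulting advantage, and it requires no smallness of $\varepsilon$.

\begin{theorem}\label{thm_known}
Let $J(\xi)=\frac12\xi^TH\xi$ and $\chi=\max q_i^2/\min q_i^2$. For every filter $G\not\equiv0$ and every $\varepsilon>0$,
\[
\Lopt\ge L_*\varepsilon^{2/3}\max\Big\{\frac{2^{2/3}}3,\ 1-14\Big(\frac{\chi^{4/3}}n\Big)^{1/6}\Big\}.
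\]
\end{theorem}

The covariance $\Sigma_0$ drops out of the proofs when $T\to\infty$. It may therefore depend on $\varepsilon$ in Theorems~\ref{thm_up}--\ref{thm_known}.

\subsection{Self-tuning}
The matrices $H$ and $Q$ need not be known. Rough bounds on them are enough.

\begin{theorem}\label{thm_self}
Let $\mathcal C$ be a compact set of pairs of positive definite matrices, and let $\eta>0$. There are controllers, depending only on $\mathcal C$, $\eta$, $G$ and $\varepsilon$, such that
\[
\limsup_{\varepsilon\to0}\varepsilon^{-2/3}L\le(1+\eta)L_*
\]
for every cost satisfying A1 and every drift with $(H,Q)\in\mathcal C$. They have the form \eqref{ES}, with a single change of tuning.
\end{theorem}

\section{Examples}\label{Ex}
\subsection{The classical hill-climbing problem}
Suppose that the minimal value $c$ performs a random walk and the cost is measured in white noise:
\begin{equation}\label{classical}
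d\tilde Y=\big(J(x-x^*)+c\big)dt+\sigma\,dW',\qquad dc=r\,dB',\qquad c(0)\sim N(0,\sigma r).
\end{equation}
All sources of randomness are independent, and $r\ge0$. The stationary Kalman filter for $c$ is
\[
d\hat c=r\,dY,\qquad dY=(d\tilde Y-\hat c\,dt)/\sigma,\qquad \hat c(0)=0 .
\]
It is linear and causally invertible, and it turns the noise into a standard Wiener process. Hence \eqref{classical} is equivalent to \eqref{model} with $G(s)=s/(\sigma s+r)$. Assumption A2 holds for every $r>0$.

\begin{corollary}
Consider \eqref{classical} with a quadratic cost. For all $\varepsilon>0$ and $r\ge0$,
\[
\max\Big\{\frac{2^{2/3}}3,\ 1-14\Big(\frac{\chi^{4/3}}n\Big)^{1/6}\Big\}\le\frac{\Lopt}{L_*\varepsilon^{2/3}}\le1,
\]
and the ratio tends to $1$ as $r\varepsilon^{-4/3}\to\infty$. In particular, $\sup_r\Lopt=L_*\varepsilon^{2/3}$ exactly, for every $\varepsilon$.
\end{corollary}

\begin{proof}
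The lower bound is Theorem~\ref{thm_known}. Replace $x,x^*,c,\tilde Y$ by $bx(b^4t)$, $bx^*(b^4t)$, $b^2c(b^4t)$, $b^{-2}\tilde Y(b^4t)$. This changes $(\varepsilon,r)$ into $(b^3\varepsilon,b^4r)$ and multiplies the loss by $b^2$. With $b=r^{-1/4}$, the limit follows from Theorem~\ref{thm_main}. Finally, for any $r'>r$, a controller can add a simulated independent offset to $\tilde Y$ and obtain the model with parameter $r'$. It can then apply the rescaled control \eqref{ES}. Letting $r'\to\infty$ and then $\eta\to0$ in Theorem~\ref{thm_up} gives the upper bound.
\end{proof}

Now let $J+c$ pass through a lag $1/(t_0s+1)$ before white noise of intensity $\sigma_0^2$ is added, and let $r>0$. Stationary whitening gives
\[
G(s)=\frac{s}{\sigma_0t_0s^2+\sigma s+r},\qquad \sigma^2=\sigma_0^2+2\sigma_0t_0r,\qquad \omega^*=\sqrt{\frac r{\sigma_0t_0}} .
\]
For $n=1$ and $\kappa(J)=1$, Theorem~\ref{thm_main} yields
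\[
\Lopt\sim\tfrac34\big(2HQ(\sigma_0^2+2\sigma_0t_0r)\,\varepsilon^2\big)^{1/3}.
\]
The optimal perturbation has frequency $\omega^*$ and amplitude $(\sqrt{2Q}\,\sigma\varepsilon/H)^{1/3}$.

\subsection{Choice of the generating vector fields}
Let $n=1$, $H=1$, $Q=q^2$ and $G\equiv1/\sigma$, and let $y$ denote the noisy value of the cost. Consider \eqref{family} with $J(x)$ replaced by $y$ and
\[
F_1(y)=\varepsilon^{1/3}\alpha_1\sqrt\omega,\qquad F_2(y)=-\frac{\sqrt2\,\varepsilon q}{\sigma\sqrt\omega}\,y .
\]
If the term with $F_2$ is accumulated over each period and applied at its end, we obtain exactly the matched controller \eqref{ES}. Postponing the update keeps the quadratic growth of $J$ out of the recursion and makes a global estimate possible.

Thus the constant $L_*$ is reached by an affine pair, as in \cite{DSEJ}. The Lie bracket depends only on the product $F_1F_2'$, whereas the noise determines the two factors separately. In particular, the amplitude of the perturbation should stay fixed as $\omega$ grows, instead of decaying like $\omega^{-1/2}$.

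\section{Conclusions}
We have found the exact leading term of the optimal loss for extremum seeking with a slowly drifting optimum and a noisy sensor. Sinusoidal perturbation followed by demodulation attains it, even when the curvature and the drift have to be learned. Every asymptotically optimal controller must use the same perturbation power in the same frequency set. Two cases are settled only up to the explicit factors given above: a known minimal value in a fixed dimension, and an individual known cost with $\kappa(J)>1$.

\appendix
\section{Proofs}\label{proofs}
\subsection{Preliminary results}
In Lemmas~\ref{shift} and~\ref{spec}, we assume A1, use normal coordinates, and fix a controller with $L<\infty$. Then $\E\int_0^T|g|^2dt<\infty$ for all $T$. For $\nu>0$, let
\[
M(s)=\frac\nu{s+\nu},\qquad w=Mg .
\]

\begin{lemma}\label{shift}
Fix $t_1>0$. Let $\phi:[0,t_1]\to\R^n$ be a bounded, absolutely continuous process adapted to $(x^*,Y,U)$. Assume that $\phi(0)$ is deterministic and $\E\int_0^{t_1}|\dot\phi|^2dt<\infty$. Then, for every $i$ and every $p>0$,
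\[
\E w_i(t_1)^2\ge2p\,\E A_i-p^2\mathcal I,
\]
where $A_i=\big(M[e_i^T\nabla^2J(\tilde x)\phi]\big)(t_1)$ and
\[
\mathcal I=\phi(0)^T\Sigma_0^{-1}\phi(0)+\E\int_0^{t_1}\Big(\varepsilon^{-2}|Q^{-1/2}\dot\phi|^2+\big(G[\phi^Tg]\big)^2\Big)dt .
\]
\end{lemma}

\begin{proof}
We may assume that $\int_0^{t_1}|\dot\phi|^2dt$ is bounded. Otherwise, stop $\phi$ when this integral reaches $N$, and let $N\to\infty$ by dominated convergence.

Put $u=\varepsilon^{-1}Q^{-1/2}\dot\phi$. For $h>0$, replace $x^*$ by $x^*-h\phi$, keeping $Y$, $U$ and hence $x$ unchanged. Denote the resulting quantities by $z^h,w^h,\Lambda^h$. All stochastic integrals below are over $[0,t_1]$, and $w_i,w_i^h,\Lambda,\Lambda^h$ are evaluated at $t_1$. Define
\[
\ln\mathcal E_h=h\phi(0)^T\Sigma_0^{-1}x^*(0)+h\int u^TdB-\frac{h^2}2\Big(\phi(0)^T\Sigma_0^{-1}\phi(0)+\int|u|^2dt\Big).
\]
By Girsanov's theorem, the law of $(x^*-h\phi,Y,U)$ under $\mathcal E_h\mathbb P_0$ is the law of $(x^*,Y,U)$ under $\mathbb P_0$. Hence, for every bounded measurable $f$,
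\begin{equation}\label{gir}
\E[f(w_i^h)R_h]=\E f(w_i),\qquad R_h=\mathcal E_h\Lambda^h/\Lambda .
\end{equation}
In particular, $\E R_h=1$. Furthermore,
\[
\ln(\Lambda^h/\Lambda)=\int(z^h-z)\,dW-\frac12\int(z^h-z)^2dt .
\]
Since $\phi$ and $\nabla^2J$ are bounded, $z^h-z=h\,G[\phi^Tg]+O(h^2)$ with a deterministic bound on the remainder. Thus, as $h\to0$,
\[
h^{-1}\ln R_h\to Z=\phi(0)^T\Sigma_0^{-1}x^*(0)+\int u^TdB+\int G[\phi^Tg]\,dW\quad\text{in }L^1(\mathbb P).
\]
The three terms of $Z$ are centered and orthogonal, so $\E Z=0$ and $\E Z^2=\mathcal I$. The variable $h^{-1}(R_h-1-\ln R_h)$ is nonnegative, and its mean tends to $-\E Z=0$. Therefore $h^{-1}(R_h-1)\to Z$ in $L^1$ as well.

The quotient $(w_i^h-w_i)/h$ is bounded and tends to $A_i$. Differentiating \eqref{gir} at $h=0$ with $f(v)=N\tanh(v/N)$ gives $\E[f'(w_i)A_i]=-\E[f(w_i)Z]$. Letting $N\to\infty$, we obtain $\E A_i=-\E[w_iZ]$. The assertion now follows from $\E(w_i+pZ)^2\ge0$.
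\end{proof}

\begin{lemma}\label{spec}
Let $\Delta=\limsup_{T\to\infty}\langle\|\nabla^2J(\tilde x)-I\|\rangle_T$. Every spectrum satisfies, for all $p,\lambda,\nu>0$,
\[
\int\Big(\frac{\nu^2}{\nu^2+\omega^2}+\frac{p^2}{2\lambda}|G(\lambda+\ii\omega)|^2\Big)d\mu_i
\ge2p\Big(\frac\nu{\nu+\lambda}-\Delta\Big)-\frac{p^2\lambda}{2\varepsilon^2q_i^2}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{shift} with $\phi(t)=e^{\lambda(t-t_1)}e_i$. For the filter $G_\lambda(s)=G(s+\lambda)$, we have $G[\phi^Tg]=e^{\lambda(t-t_1)}G_\lambda g_i$. Consequently,
\begin{gather*}
A_i=\int_0^{t_1}\nu e^{-(\nu+\lambda)(t_1-t)}\,e_i^T\nabla^2J(\tilde x)e_i\,dt,\\
\mathcal I\le\|\Sigma_0^{-1}\|e^{-2\lambda t_1}+\frac\lambda{2\varepsilon^2q_i^2}+\int_0^{t_1}e^{-2\lambda(t_1-t)}\,\E(G_\lambda g_i)^2dt .
\end{gather*}
Averaging over $t_1\in[0,T]$ gives
\[
\langle w_i^2\rangle_T+\frac{p^2}{2\lambda}\langle(G_\lambda g_i)^2\rangle_T
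\ge2p\Big(\frac\nu{\nu+\lambda}-\langle\|\nabla^2J(\tilde x)-I\|\rangle_T\Big)-\frac{p^2\lambda}{2\varepsilon^2q_i^2}-O(T^{-1}).
\]
Apply Parseval's identity to $g_i$ truncated to $[0,T]$. By causality, the left-hand side is at most the integral in the lemma with $\mu_{i,T}$ in place of $\mu_i$. The integrand is continuous on $\overline\R$, so we may pass to the limit.
\end{proof}

\begin{lemma}\label{demod}
The components of $m$ are orthogonal to $\mathcal V$, and
\[
\int_0^\tau m\psi^Tdt=\tau I,\qquad \int_0^\tau mm^Tdt=\tau\Gamma .
\]
For fixed frequencies, $\Gamma\to I$ as $\tau\to\infty$ through the common periods.
\end{lemma}

\begin{proof}
The matrix $\Gamma$ is well defined because distinct exponential monomials are linearly independent. The first assertions follow from the definition of $m$. As a basis of $\mathcal V$, take a fixed basis of the transients together with the distinct trigonometric functions, normalized in $L^2(0,\tau)$. The transients decay exponentially, so the Gram matrix of this basis tends to a nonsingular block diagonal matrix. The function $\psi_i$ is orthogonal to the trigonometric part and has bounded inner products with the transients. Thus $\psi_i-\psi_i^\perp$ is bounded in $L^2(0,\tau)$. Since $\int_0^\tau\psi\psi^Tdt=\tau I$, we get $\Gamma^{-1}=I+O(\tau^{-1})$.
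\end{proof}

\subsection{Proof of Theorem~\ref{thm_up}}\label{pf_up}
We pass to the variable $S^{-1}x$. In other words, we take $S=I$ and replace $J,H,Q$ by $J\circ S$, $S^THS$, $S^{-1}QS^{-T}$. All constants $c,C>0$ and all limits below are uniform on compact sets of tunings and independent of $\Sigma_0$.

\textit{Step 1. The recursion.} Put $a=\varepsilon^{1/3}\le1$ and $J_a(\xi)=a^{-2}J(a\xi)$. The function $J_a$ satisfies A1 with the same constants as $J$, and $J_a(\xi)\to\frac12\xi^TH\xi$ locally uniformly as $a\to0$. Define
\[
\xi_k=\frac{\hat x_k-x^*(k\tau)}a,\qquad \beta_k(t)=Q^{1/2}\big(B(k\tau+t)-B(k\tau)\big),\qquad \ell[u]=D\int_0^\tau m\,(Gu)\,dt .
\]
The linear map $\ell$ is bounded on $C[0,\tau]$. The response of $G$ to a sinusoid is its steady-state response plus a transient. Hence Lemma~\ref{demod} gives, for all $v\in\R^n$,
\begin{equation}\label{ell}
\ell[1]=\ell[d_jd_l]=0,\qquad \ell[v^Td]=\tau Kv,\qquad K=\diag\big(\hat q_i\hat\alpha_i|G(\ii\omega_i)|/\sqrt2\big).
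\end{equation}
The state of $G$ at time $k\tau$ contributes only a transient to $z$, and $m$ is orthogonal to it. Therefore \eqref{ES} becomes
\begin{equation}\label{rec}
\xi_{k+1}=\xi_k-a^4X_k-a^2\zeta_k,\qquad X_k=\ell\big[J_a(\xi_k+d-a^2\beta_k)\big],
\end{equation}
where $\zeta_k=\beta_k(\tau)+D\int_{k\tau}^{(k+1)\tau}m(t-k\tau)\,dW$. The pair $(\beta_k,\zeta_k)$ is independent of the past. The vector $\zeta_k$ is centered Gaussian with covariance $\tau(Q+D\Gamma D)$.

\textit{Step 2. A global moment bound.} Let $b_k=\max_{[0,\tau]}|\beta_k|$; all its moments are finite. Taylor's formula at $\xi_k$, the bound on $\nabla^2J_a$, and \eqref{ell} give
\begin{equation}\label{X}
|X_k-\tau K\nabla J_a(\xi_k)|\le C\big(1+a^2b_k|\xi_k|+a^4b_k^2\big).
\end{equation}
Write $\E_k$ for the expectation given the past up to time $k\tau$. Then
\[
\E_k|\xi_{k+1}-\xi_k|^j\le C\big(a^{2j}+a^{4j}|\xi_k|^j\big),\qquad j=2,4 .
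\]
Let $V=J_a^2$. By A1, $c|\xi|^4\le V\le C|\xi|^4$ and
\[
|\nabla V|\le C|\xi|^3,\qquad \|\nabla^2V\|\le C|\xi|^2,\qquad \nabla V^TK\nabla J_a\ge c|\xi|^4 .
\]
A second-order expansion of $V$ therefore yields
\[
\E_kV(\xi_{k+1})\le V(\xi_k)-ca^4|\xi_k|^4+Ca^4\big(1+|\xi_k|^3+a^2|\xi_k|^4\big).
\]
For small $a$, and with new constants, the right-hand side is at most $(1-ca^4)V(\xi_k)+Ca^4$. Hence
\begin{equation}\label{mom}
\E|\xi_k|^4\le C+C(1-ca^4)^k\,\E|\xi_0|^4 .
\end{equation}
We will use the following consequence. Let functions $\rho_a$ satisfy $|\rho_a(\xi)|\le C(1+|\xi|^2)$ and tend to zero locally uniformly as $a\to0$. Splitting the expectation at a large value of $|\xi_k|$ shows that
\begin{equation}\label{UI}
\lim_{a\to0}\ \limsup_{k\to\infty}\E|\rho_a(\xi_k)|=0 .
\end{equation}

\textit{Step 3. The covariance.} By \eqref{ell}, $\ell[\frac12(\xi+d)^TH(\xi+d)]=\tau KH\xi$. By dominated convergence, $\E_kX_k-\tau KH\xi_k$ is a function of $\xi_k$ that tends to zero locally uniformly. By \eqref{X}, it grows at most linearly. Thus \eqref{rec} gives, for $P_k=\E\xi_k\xi_k^T$,
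\[
\frac{P_{k+1}-P_k}{a^4\tau}=-KHP_k-P_kHK+Q+D\Gamma D+\E\rho_a(\xi_k),
\]
with a matrix function $\rho_a$ to which \eqref{UI} applies. Average over $k$. The left-hand side telescopes, and $P_k$ is bounded. The matrix $KH$ has positive eigenvalues, so the equation
\begin{equation}\label{lyap}
KHP+PHK=Q+D\Gamma D
\end{equation}
has a unique solution $P$, which depends continuously on the tuning. All limit points of the averages of $P_k$ lie within $o(1)$ of $P$ as $a\to0$.

\textit{Step 4. The loss.} The mean of $d$ over a period is zero. Hence
\[
\frac1\tau\int_0^\tau\E_kJ_a(\xi_k+d-a^2\beta_k)\,dt=\frac12\xi_k^TH\xi_k+\frac14\sum_{i=1}^nH_{ii}\hat\alpha_i^2+\rho_a(\xi_k),
\]
with another function $\rho_a$ as in \eqref{UI}. It follows that
\[
a^{-2}L\to\Phi=\frac12\tr(HP)+\frac14\sum_{i=1}^nH_{ii}\hat\alpha_i^2 .
\]
For a matched tuning, $H=I$ and $Q=D^2$ in the present coordinates. Since $\alpha_i^3=\sqrt2\sigma q_i$, equation \eqref{lyap} gives
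\[
P_{ii}=\frac{q_i^2(1+\Gamma_{ii})}{2K_{ii}}=\alpha_i^2\,\frac{1+\Gamma_{ii}}{2\sigma|G(\ii\omega_i)|}.
\]
This proves \eqref{Phi}. Finally, choose the frequencies in a short interval on which $\sigma|G(\ii\omega)|$ is close to $1$. Then choose $\tau$ so large that $\Gamma$ is close to $I$, using Lemma~\ref{demod}. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm_main}}
The upper bound follows from Theorem~\ref{thm_up}. For the other assertions, we use normal coordinates, in which $|g|^2\le2\kappa(J)J(\tilde x)$.

\textit{Step 1. Limiting spectra.} Take a sequence $\varepsilon\to0$ and controllers with $\varepsilon^{-2/3}L\to L_0<\infty$. Choose a spectrum for each of them. Along a subsequence, $\varepsilon^{-2/3}\mu_i\to\bar\mu_i$ weakly on $\overline\R$ for all $i$, and
\begin{equation}\label{mass}
\sum_{i=1}^n\bar\mu_i(\overline\R)\le2\kappa(J)L_0 .
\end{equation}
By A1, for every $\eta>0$ there is a $C_\eta$ such that $\|\nabla^2J-I\|\le\eta+C_\eta J$ on $\R^n$. Since $L\to0$, the number $\Delta$ of Lemma~\ref{spec} tends to zero.

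\textit{Step 2. Tracking error and information.} Apply Lemma~\ref{spec} with $p$ and $\lambda$ replaced by $\varepsilon^{2/3}p$ and $\varepsilon^{4/3}\lambda$, and divide by $\varepsilon^{2/3}$. The function $G$ is uniformly continuous on the closed right half-plane. Letting first $\varepsilon\to0$ and then $\nu\to0$, we obtain
\[
\bar\mu_i(\{0\})\ge2p-\frac{p^2}2\Big(\frac\lambda{q_i^2}+\frac{I_i}\lambda\Big),\qquad I_i=\int|G(\ii\omega)|^2d\bar\mu_i ,
\]
for all $p,\lambda>0$. The left-hand side is finite, so $I_i>0$. The choice $\lambda=q_i\sqrt{I_i}$, $p=q_i/\sqrt{I_i}$ gives
\[
\bar\mu_i(\{0\})\ge q_i/\sqrt{I_i}.
\]

\textit{Step 3. The optimal balance.} Put $s_i=\bar\mu_i(\overline\R\setminus\{0\})$. By A2, the atom at zero does not contribute to $I_i$. Hence $\sigma^2I_i\le s_i$, with equality only if the mass $s_i$ is carried by $\Omega^*$. Therefore
\begin{equation}\label{balance}
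\bar\mu_i(\overline\R)\ge s_i+\frac{\sigma q_i}{\sqrt{s_i}}=s_i+\frac{\alpha_i^3}{\sqrt{2s_i}}\ge\frac32\alpha_i^2 .
\end{equation}
The last inequality is strict unless $s_i=\alpha_i^2/2$. Summing \eqref{balance} and using \eqref{mass}, we get $\kappa(J)L_0\ge L_*$. This proves part I.

If $\kappa(J)=1$ and $L_0=L_*$, then all these inequalities are equalities. Thus $s_i=\alpha_i^2/2$, this mass is carried by $\Omega^*$, and $\bar\mu_i(\{0\})=\alpha_i^2$. This proves part II. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm_known}}
We absorb $\varepsilon^2$ into $Q$ and set $\varepsilon=1$. In normal coordinates, $J=\frac12|\tilde x|^2$, $g=\tilde x$ and $\Delta=0$. Fix a controller with $L<\infty$.

\textit{Step 1. The bound in any dimension.} By the maximum principle, $|G(\lambda+\ii\omega)|\le1/\sigma$. Use Lemma~\ref{spec} with $p=(\sigma q_i)^{2/3}$ and $\lambda=q_i^2/p$, and let $\nu\to\infty$. This gives $\frac32\mu_i(\overline\R)\ge\frac32p$. Hence
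\[
L\ge\frac12\sum_{i=1}^n(\sigma q_i)^{2/3}=\frac{2^{2/3}}3L_* .
\]

\textit{Step 2. An almost tangential shift.} Put $\eta=(\chi^{4/3}/n)^{1/6}$. We may assume that $\eta<1$. Define
\[
p_i=\alpha_i^2,\qquad \lambda_i=\frac{p_i^2}{2\sigma^2},\qquad \mathsf P=\sum_ip_i,\qquad \bar p=\max_ip_i,\qquad \bar\lambda=\max_i\lambda_i .
\]
Then $L_*=\frac34\mathsf P$ and
\begin{equation}\label{rel}
\frac{\sigma^2\lambda_i^2}{q_i^2}=\frac{p_i}2,\qquad \frac{\sigma^2\bar\lambda^2}{\min q_i^2}=\frac{\chi\bar p}2,\qquad \bar p\le\chi\bar p\le\eta^6\mathsf P .
\end{equation}
Take $\nu=\bar\lambda/\eta$ and $v=\tilde x-w$. Since $\dot w=\nu v$ and $w(0)=0$, the integral of $w^Tv$ over $[0,T]$ is nonnegative. Thus
\begin{equation}\label{split}
\langle|w|^2\rangle_T+\langle|v|^2\rangle_T\le\langle|\tilde x|^2\rangle_T .
\end{equation}
Set $\rho=\eta\sqrt{\mathsf P}$ and
\[
\Pi(t)=I-\frac{ww^T}{\rho^2+|w|^2}.
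\]
We have $0\le\Pi\le I$ and $\|I-\Pi\|_F=\tr(I-\Pi)\le1$. The inequality $2\rho|w|\le\rho^2+|w|^2$ also gives
\begin{equation}\label{Pi}
|\Pi w|\le\rho/2,\qquad \|\dot\Pi\|_F\le2\nu|v|/\rho .
\end{equation}
Apply Lemma~\ref{shift} with $p=p_i$ and $\phi(t)=e^{\lambda_i(t-t_1)}\Pi(t)e_i$. Here
\[
\dot\phi=e^{\lambda_i(t-t_1)}(\lambda_ie_i+r_i),\qquad r_i=\lambda_i(\Pi-I)e_i+\dot\Pi e_i .
\]
The $L^2$ gain of $G$ is $1/\sigma$, and $p_i^2/(2\lambda_i)=\sigma^2$. Averaging over $t_1\in[0,T]$ and summing over $i$, we obtain
\begin{equation}\label{three}
\begin{aligned}
\langle|w|^2\rangle_T\ge{}&2\sum_ip_i\Big(\frac\nu{\nu+\lambda_i}-\langle1-\Pi_{ii}\rangle_T\Big)-\langle|\Pi\tilde x|^2\rangle_T\\
&-\sigma^2\sum_i\big\langle|Q^{-1/2}(\lambda_ie_i+r_i)|^2\big\rangle_T-O(T^{-1}).
\end{aligned}
\end{equation}

\textit{Step 3. Estimates of the three terms.} The first term in \eqref{three} is at least $2(1-\eta)\mathsf P-2\bar p\ge(2-4\eta)\mathsf P$. For the other two, we use $|y+y'|^2\le(1+\eta)|y|^2+\frac2\eta|y'|^2$. By \eqref{Pi},
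\[
|\Pi\tilde x|^2\le(1+\eta)|v|^2+\frac\eta2\mathsf P,\qquad \sum_i|r_i|^2\le\bar\lambda^2\Big(2+\frac{8|v|^2}{\eta^4\mathsf P}\Big).
\]
Together with \eqref{rel}, the last bound yields
\[
\sigma^2\sum_i|Q^{-1/2}(\lambda_ie_i+r_i)|^2\le\frac{1+\eta}2\mathsf P+2\eta^5\mathsf P+8\eta|v|^2 .
\]
Substitution into \eqref{three} gives
\[
\langle|w|^2\rangle_T+(1+9\eta)\langle|v|^2\rangle_T\ge\Big(\frac32-7\eta\Big)\mathsf P-O(T^{-1}).
\]
By \eqref{split}, $2(1+9\eta)L\ge(\frac32-7\eta)\mathsf P$. Hence $L\ge(1-14\eta)L_*$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm_self}}
Choose the frequencies and $\tau$ as in Theorem~\ref{thm_up}. We also require that the sums $\omega_j+\omega_l$, $j\le l$, be distinct and that $G(\ii(\omega_j+\omega_l))\ne0$. This excludes only finitely many hyperplanes in the space of frequencies. We keep the notation of Section~\ref{pf_up} and put $N=\lceil a^{-5}\rceil$.

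Run \eqref{ES} with $S=D=I$ for $N(N+1)$ periods. Since $\E|\xi_0|^4=O(a^{-4})$, estimate \eqref{mom} gives $\E|\xi_k|^4\le C$ for $N\le k\le N(N+1)$, uniformly for small $a$.

\textit{Step 1. Estimation of $Q$.} For $j=1,\dots,N$, let
\[
y_j=\frac{\hat x_{(j+1)N}-\hat x_{jN}}{\varepsilon\sqrt{N\tau}} .
\]
The corresponding normalized increments of $x^*$ are independent $N(0,Q)$ vectors. They differ from $y_j$ by $O(a/(\varepsilon\sqrt N))=O(\sqrt a)$ in $L^2$. Hence $\hat Q=N^{-1}\sum_jy_jy_j^T\to Q$ in probability as $a\to0$.

\textit{Step 2. Estimation of $H$.} For a symmetric matrix $A$, the component of $\frac12d^TAd$ at frequency $\omega_j+\omega_l$ is a fixed nonzero multiple of $A_{jl}$. The filter $G$ does not annihilate this component. By linear independence, there are smooth functions $m_{jl}=m_{lj}$ on $[0,\tau]$, orthogonal to the transients, for which $\ell_{jl}[u]=\int_0^\tau m_{jl}\,(Gu)\,dt$ satisfies
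\[
\ell_{jl}[1]=\ell_{jl}[d_i]=0,\qquad \ell_{jl}\big[\tfrac12d^TAd\big]=A_{jl}.
\]
As in \eqref{rec},
\[
a^{-2}\int_{k\tau}^{(k+1)\tau}m_{jl}(t-k\tau)\,dY=\ell_{jl}\big[J_a(\xi_k+d-a^2\beta_k)\big]+a^{-2}\zeta_k^{jl},
\]
where the $\zeta^{jl}_k$ are centered Gaussian variables, independent for different $k$, with a fixed variance. Define $\hat H_{jl}$ as the average of the left-hand side over $N\le k<N(N+1)$. The first term on the right tends to $H_{jl}$ in $L^1$, uniformly in these $k$, by the argument for \eqref{UI}. The average of the second term is $O(a^{-2}/N)$ in $L^2$. Thus $\hat H\to H$ in probability.

\textit{Step 3. The change of tuning.} Select measurably a point of $\mathcal C$ nearest to $(\hat H,\hat Q)$ and a tuning $(S,D)$ matched to that point. Use this tuning from then on. All such tunings lie in a compact set. By compactness and Steps 1--2, the distance from $(S,D)$ to the set of tunings matched to $(H,Q)$ tends to zero in probability. Since $\Phi$ is continuous,
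\[
\limsup_{a\to0}\E\Phi(S,D)\le(1+\eta)L_* .
\]
The learning phase has finite duration and finite expected cost, so it does not contribute to $L$. Conditionally on this phase, the proof of Theorem~\ref{thm_up} bounds the long-run loss by $a^2(\Phi(S,D)+o(1))$, uniformly in the tuning. By \eqref{mom}, the conditional time averages are dominated by the integrable variable $C(1+|\xi_{N(N+1)}|^4)$. The reverse Fatou lemma therefore gives $a^{-2}L\le\E\Phi(S,D)+o(1)$, which completes the proof. \hfill$\square$

\end{document}
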